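# The Automorphisms of the Universal Askey–Wilson Algebra at Roots of Unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta$ be the universal Askey–Wilson algebra over a field $\mathbb F$, with generators $A,B,C$ and parameter $q$, where $q^4\ne1$. Terwilliger showed that the subalgebras $\langle A,B\rangle$, $\langle B,C\rangle$, $\langle C,A\rangle$ meet in $\Delta[\Delta,\Delta]\Delta+\mathbb F1$. He asked whether $\mathrm{Aut}(\Delta)$ is the group $G$ generated by $\mathrm{PSL}_2(\mathbb Z)$ and the sign changes. We show that $\mathrm{Aut}(\Delta)$ permutes these three subalgebras if and only if $q^6\ne1$. For $q^6=1$ the answer to his question is no, and $G$ has infinite index. We show that the answer is yes, in every characteristic, whenever $q^2$ has order at least $49$. For the orders $4,\dots,48$ we obtain only partial results.

## 1 Introduction

Zhedanov [14] found the algebra that underlies the Askey–Wilson polynomials. Terwilliger [12] turned its scalar parameters into central elements, and so obtained the universal Askey–Wilson algebra. This paper concerns the automorphisms of that algebra, especially when $q$ is a root of unity.

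Throughout, $\mathbb F$ is any field and $q\in\mathbb F$ is nonzero with $q^4\neq1$. Put $s=q+q^{-1}$. Let $N$ be the multiplicative order of $q^2$. Thus $3\le N\le\infty$, and $N=3$ exactly when $q^6=1$.

**Definition 1.1** ([12]). The $\mathbb F$-algebra $\Delta$ has generators $A,B,C$, subject to the requirement that the following elements be central:
$$\alpha=sA+\frac{qBC-q^{-1}CB}{q-q^{-1}},\qquad \beta=sB+\frac{qCA-q^{-1}AC}{q-q^{-1}},\qquad \gamma=sC+\frac{qAB-q^{-1}BA}{q-q^{-1}}.\tag{1.1}$$
Let $R$ be the subalgebra generated by $\alpha,\beta,\gamma$ and
$$\Omega=qABC+q^2A^2+q^{-2}B^2+q^2C^2-qA\alpha-q^{-1}B\beta-qC\gamma.\tag{1.2}$$

We use the following results of [12].

- **(T1)** The element $\Omega$ is central. The monomials $A^iB^jC^k\alpha^l\beta^m\gamma^n$ form a basis of $\Delta$, and so do the monomials $A^iB^jC^k\Omega^h\alpha^l\beta^m\gamma^n$ with $ijk=0$. In particular $R$ is a polynomial algebra (Theorems 4.1, 6.2, 7.5).
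- **(T2)** The group $\mathrm{PSL}_2(\mathbb Z)$ acts faithfully on $\Delta$, with generators $\rho:(A,B,C)\mapsto(B,C,A)$ and $\sigma:(A,B,\gamma)\mapsto(B,A,\gamma)$. It permutes $\alpha,\beta,\gamma$ and fixes $\Omega$ (Theorems 3.1, 3.13, 6.4).
- **(T3)** Let $I=\Delta[\Delta,\Delta]\Delta$. Then $\Delta/I$ is the polynomial algebra on the images $x_1,x_2,x_3$ of $A,B,C$, and $\rho,\sigma$ permute the $x_i$. The subalgebras
$$\langle A,B\rangle,\qquad\langle B,C\rangle,\qquad\langle C,A\rangle\tag{1.3}$$
are the preimages of $\mathbb F[x_1,x_2]$, $\mathbb F[x_2,x_3]$, $\mathbb F[x_3,x_1]$. Their intersection is $I+\mathbb F1$ (Section 11).
- **(T4)** $A^3B-BA^3-(q^2+1+q^{-2})(A^2BA-ABA^2)=-(q^2-q^{-2})^2(AB-BA)$ (Theorem 2.2).

Let $\mathbb K$ be the group of automorphisms that change the signs of an even number of $A,B,C$. It is trivial in characteristic $2$. Put $G=\mathbb K\rtimes\mathrm{PSL}_2(\mathbb Z)$. Problem 12.2 of [12] asks, in characteristic not $2$, whether $G=\mathrm{Aut}(\Delta)$.

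Our first result determines when the decomposition in (T3) is intrinsic to $\Delta$.

**Theorem 1.2.** *The following are equivalent:*

1. *$q^6\neq1$;*
2. *every automorphism of $\Delta$ permutes the subalgebras (1.3);*
3. *every automorphism of $\Delta$ acts on $\Delta/I$ as some element of $G$ does.*

*If $q^6=1$, then $G$ has infinite index in $\mathrm{Aut}(\Delta)$.*

**Theorem 1.3.** *If $49\le N\le\infty$, then $\mathrm{Aut}(\Delta)=G$.*

**Theorem 1.4.** *For every $q$, an automorphism $\varphi$ of $\Delta$ lies in $G$ if and only if $\varphi(R)\subseteq R$.*

If $N=\infty$, then $R$ is the center of $\Delta$ [12, Corollary 8.3], and Theorem 1.3 follows at once from Theorem 1.4. The substance of Theorem 1.3 lies at roots of unity. There the center has dimension six [7], and an automorphism has no evident reason to preserve $R$. For $N=3$ it need not do so. We do not decide whether $\mathrm{Aut}(\Delta)=G$ for $4\le N\le48$.

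The closest earlier work is commutative. The automorphisms of a single cubic surface of Markov type were found by Èl'-Huti [6]; see also [2, 5]. Marché and Simon [9] used valuations to treat character varieties. Section 5 adapts the Markov descent that is familiar in that setting. The degree estimates of Sections 3 and 7 are in the spirit of Shestakov and Umirbaev [11], and Proposition 7.2 is modeled on Sarkisov's rigidity criterion for conic bundles [10]. Reduction to finite fields was applied to automorphisms of quantum algebras in [3].

Sections 2 and 3 prove Theorem 1.2, Sections 4 and 5 prove Theorem 1.4, and Sections 6–8 prove Theorem 1.3.

## 2 The case $q^6=1$

In this section $q^6=1$. Then $3\neq0$ in $\mathbb F$, and
$$q^2+q^{-2}=-1,\qquad s^2=1,\qquad (q-q^{-1})^2=-3.$$

**Lemma 2.1.** *The algebra $\Delta$ is presented by generators $A,B,\gamma$ and the relations that $\gamma$ and*
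$$\hat\alpha=B^2A+BAB+AB^2-3A-3\gamma B,\qquad \hat\beta=A^2B+ABA+BA^2-3B-3\gamma A$$
*are central. Moreover $x=A^3-3A$ is central.*

*Proof.* Use the third equation of (1.1) to eliminate $C$. The first two become $\hat\alpha=-3s\alpha$ and $\hat\beta=-3s\beta$. Also $[x,B]=[A,\hat\beta]=0$. ∎

**Theorem 2.2.** *There is an automorphism $\tau$ of $\Delta$ such that*
$$\tau(A)=A,\qquad \tau(B)=\gamma A-B,\qquad\tau(\gamma)=\gamma.$$

*Proof.* Substitute $\gamma A-B$ for $B$, and use $A^3=x+3A$. Then $\hat\beta$ becomes $3\gamma x-\hat\beta$, and $\hat\alpha$ becomes $\hat\alpha-2\gamma\hat\beta+3\gamma^2x$. These elements are central, so $\tau$ is an endomorphism by Lemma 2.1. Clearly $\tau^2=1$. ∎

**Note 2.3.** For $X=\lambda A+\mu B$ with $\lambda,\mu\in\mathbb F[\gamma]$, the element $X^3-3(\lambda^2+\gamma\lambda\mu+\mu^2)X$ is central. The map $\tau$ is a reflection for this quadratic form. Compare the Clifford algebras of binary cubics in [4, 13].

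**Corollary 2.4.** *No positive power of $\tau\sigma$ permutes the subalgebras (1.3). Consequently $G$ has infinite index in $\mathrm{Aut}(\Delta)$.*

*Proof.* The elements $A_n=(\tau\sigma)^n(A)$ satisfy $A_{-1}=B$, $A_0=A$ and $A_{n+1}=\gamma A_n-A_{n-1}$. The image of $\gamma$ in $\Delta/I$ is $x_1x_2+sx_3$. So for $n\ge1$ the image of $A_n$ has highest term $x_1^{n+1}x_2^n$, and has degree $n$ in $x_3$. By (T3), $A_n$ lies in none of the subalgebras (1.3). Since $G$ permutes them, the powers of $\tau\sigma$ lie in distinct cosets of $G$. ∎

## 3 The action on $\Delta/I$

The ideal $I$ is stable under every automorphism. To study the induced action we may extend scalars, so in this section $\mathbb F$ is algebraically closed. Identify the characters of $\Delta$ with the points of $\mathbb F^3$.

Call a pair of characters $(\chi,\chi')$ *linked* if some representation of $\Delta$ by upper triangular $2\times2$ matrices has diagonal $(\chi,\chi')$ and noncommutative image. Automorphisms preserve the set of linked pairs.

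**Lemma 3.1.** *The pair $(\chi,\chi')$ is linked if and only if $\chi\neq\chi'$ and there are scalars $a_1,a_2,a_3$ such that*
$$a_1a_2a_3=1,\qquad\chi_i=qa_i+q^{-1}a_i^{-1},\qquad\chi'_i=q^{-1}a_i+qa_i^{-1}.\tag{3.1}$$

*Proof.* Since $q^4\ne1$, we can write uniquely $\chi_i=qa_i+q^{-1}a_i^*$ and $\chi_i'=q^{-1}a_i+qa_i^*$. Put
$$M=\begin{pmatrix}1&a_3^*&a_2\\a_3&1&a_1^*\\a_2^*&a_1&1\end{pmatrix}.$$
Substitute the matrices $\left(\begin{smallmatrix}\chi_i&e_i\\0&\chi_i'\end{smallmatrix}\right)$, $i=1,2,3$, for $A,B,C$ in (1.1). The three results have upper right entries $sMe$. The differences of their diagonal entries are $sM(\chi-\chi')$.

The substituted matrices fail to commute exactly when $e$ and $\chi-\chi'$ are linearly independent. In that case only scalars commute with all of them. So the pair is linked if and only if $\chi\ne\chi'$ and $M$ has rank one. The rank condition says that $a_i^*=a_i^{-1}$ for all $i$ and $a_1a_2a_3=1$. ∎

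**Theorem 3.2.** *Assume $q^6\neq1$. Every automorphism $\varphi$ of $\Delta$ acts on $x_1,x_2,x_3$ by a permutation and an even number of sign changes.*

*Proof.* The closure of the set of linked pairs is the torus (3.1). Its first projection is the irreducible surface
$$\Sigma=\{(u_i+u_i^{-1})_{i=1}^3\mid u_1u_2u_3=t\},\qquad t=q^3.$$
This surface is the zero set of the polynomial $\Phi(x_1,x_2,x_3)$ defined by
$$\Phi(u_1+u_1^{-1},\,u_2+u_2^{-1},\,x_3)=\prod_{i,j=\pm1}\bigl(x_3-tu_1^iu_2^j-t^{-1}u_1^{-i}u_2^{-j}\bigr).\tag{3.2}$$
Put $f_i=\varphi(x_i)$ and $d_i=\deg f_i$. Since $\varphi$ preserves $\Sigma$, the polynomial $\Phi(f_1,f_2,f_3)$ is a nonzero scalar multiple of $\Phi$. After composing with an element of $G$, we may assume $d_1\le d_2\le d_3$.

Complete $\mathbb F(x_1,x_2,x_3)$ with respect to total degree. The partial derivatives extend to the completion, and lower the degree by at least $1$. By Hensel's lemma the completion contains elements $u_i$ of degree $d_i$ with $u_i+u_i^{-1}=f_i$, for $i=1,2$. Then (3.2) gives
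$$\Phi(f_1,f_2,f_3)=\prod_{n=1}^4(f_3-r_n).$$
Number the roots so that $r_1,r_2$ come from $i=j$. For $\varphi=1$, this factorization shows that $\Phi$ has highest homogeneous part $x_1^2x_2^2x_3^2$.

In general $r_3,r_4$ have degree at most $d_2-d_1$. So $f_3-r_3$ and $f_3-r_4$ have degree $d_3$. Since $t\neq t^{-1}$, the difference $r_1-r_2$ has degree $d_1+d_2$. So one of $f_3-r_1$, $f_3-r_2$ has degree at least $d_1+d_2$.

Each $dr_n$ is a combination of $df_1,df_2$. Hence the Jacobian of $f_1,f_2,f_3-r_n$ equals that of $f_1,f_2,f_3$, which is a nonzero scalar. This gives $\deg(f_3-r_n)\ge3-d_1-d_2$. Adding the four degrees, we get $6\ge2d_3+3$, so $d_3=1$.

Now compare highest homogeneous parts. After a further permutation, $f_i=\lambda_ix_i+\mu_i$ with $\lambda_i,\mu_i\in\mathbb F$. On the torus (3.1) this map sends $a_i^{\pm1}$ to $\lambda_ia_i^{\pm1}+\mu_i/s$. Therefore $\mu_i=0$, $\lambda_i^2=1$ and $\lambda_1\lambda_2\lambda_3=1$. ∎

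*Proof of Theorem 1.2.* Theorem 3.2 gives (1)⇒(3), and (T3) gives (3)⇒(2). The rest is Corollary 2.4. ∎

## 4 $\Delta$ as an algebra of $q$-difference operators

We return to an arbitrary field $\mathbb F$. The construction in this section is a universal form of the Askey–Wilson difference operator; compare [8, 14].

Let $\Bbbk$ be the field of fractions of $R$. Let $\mathcal D=\Bbbk(u)[E,E^{-1}]$ be the skew Laurent polynomial ring in which $\Bbbk$ is central and $Eu=q^2uE$. It is a domain. Elements of $\Bbbk(u)E^j$ are said to have *weight* $j$.

Put $\xi=qu+q^{-1}u^{-1}$ and $\Omega_0=\Omega-(q-q^{-1})^2$. Define
$$\Psi=(\xi^2-4)(\xi^2-\alpha\xi-\Omega_0)+\beta^2+\gamma^2-\beta\gamma\xi,\qquad P=\frac{\Psi}{(\xi^2-4)(\xi^2-s^2)},\qquad F=E^{-1}P.$$
View $\Psi$ as a symmetric Laurent polynomial in $qu$. Its coefficients in degrees $4,3,2,1,0$ are
$$1,\qquad-\alpha,\qquad-\Omega_0,\qquad\alpha-\beta\gamma,\qquad\beta^2+\gamma^2+2\Omega_0-2.\tag{4.1}$$
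We have $EF=P(u)$ and $FE=P(q^{-2}u)=P(u^{-1})$. So $\mathcal D$ has a $\Bbbk$-linear automorphism $\theta$ that swaps $u\leftrightarrow u^{-1}$ and $E\leftrightarrow F$. It negates weights.

**Proposition 4.1.** *There is an embedding of $R$-algebras $\Delta\subseteq\mathcal D$ such that*
$$A=u+u^{-1},\qquad B=E+B_0+F,\qquad C=-q^{-1}u^{-1}E+C_0-q^{-1}uF,\tag{4.2}$$
*where*
$$B_0=\frac{A\gamma-s\beta}{A^2-s^2},\qquad C_0=\frac{A\beta-s\gamma}{A^2-s^2}.$$
*As a left $R[A]$-module, $\Delta$ is free with basis $1$, $B^m$, $B^{m-1}C$ $(m\ge1)$.*

*Proof.* We verify (1.1) and (1.2) for the elements (4.2). These elements are fixed by $\theta$, so it suffices to check nonnegative weights.

The equations for $\beta,\gamma$ hold in weight $1$ because $EA=(q^2u+q^{-2}u^{-1})E$. In weight $0$ they read $\beta=AC_0+sB_0$ and $\gamma=AB_0+sC_0$, which are true.

Using $A^2-s^2=(qu-q^{-1}u^{-1})(q^{-1}u-qu^{-1})$, we find
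$$B_0+q^{-1}uC_0=\frac{u\beta-q^{-1}\gamma}{qu-q^{-1}u^{-1}},\qquad B_0+qu^{-1}C_0=\frac{q\gamma-u^{-1}\beta}{qu-q^{-1}u^{-1}}.\tag{4.3}$$
In $qBC-q^{-1}CB$ the terms of weight $2$ cancel. The coefficient of $E$ is
$$E\,u^{-1}(B_0+quC_0)E^{-1}-u^{-1}(B_0+q^{-1}uC_0).$$
It vanishes by the first equation of (4.3) and the $\theta$-image of the second.

Put $\tilde P=(q^2u-q^{-2}u^{-1})P$. In weight $0$, the equations for $\alpha$ and $\Omega$ read
$$\tilde P+\theta(\tilde P)=(q-q^{-1})(B_0C_0+sA-\alpha),$$
$$u\tilde P+u^{-1}\theta(\tilde P)=q^2A^2-qA\alpha-\Omega-q^{-1}AB_0C_0-B_0^2-C_0^2.$$
Eliminating $\theta(\tilde P)$ gives
$$(\xi^2-s^2)P=\xi^2-\alpha\xi-\Omega_0-(B_0+q^{-1}uC_0)(B_0+qu^{-1}C_0).$$
This holds by (4.3) and the definition of $P$. Together with its $\theta$-image, it is equivalent to the two preceding equations.

We therefore have a homomorphism $\Delta\to\mathcal D$. The image of $\Omega$ commutes with $A$ and has weights between $-2$ and $2$. Since $N\ge3$, it has weight $0$, and so equals $\Omega$.

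Filter $\Delta$ by giving $B,C$ degree $1$ and $R[A]$ degree $0$. The equations for $\beta,\gamma$ let us move $A$ to the left without raising the degree. Modulo lower degree we have $CB\equiv q^2BC$ and $C^2\equiv-q^{-1}ABC-q^{-4}B^2$. So the stated elements span $\Delta$ over $R[A]$.

The top components of $B^m$ and $B^{m-1}C$ in $\mathcal D$ are $E^m$ and a nonzero scalar times $u^{-1}E^m$. Since $R[u^{\pm1}]=R[A]\oplus R[A]u^{-1}$, these elements are independent and the map is injective. ∎

By a *degree function* on a domain we mean an integer-valued function $v$ on its nonzero elements that vanishes on $\mathbb F^\times$ and satisfies
$$v(fg)=v(f)+v(g),\qquad v(f+g)\le\max\{v(f),v(g)\}.$$
We set $v(0)=-\infty$. Let $w(f)$ be the largest weight that occurs in $f\in\mathcal D$. Then $w$ is a degree function. Proposition 4.1 and the symmetry $\theta$ give the following.

**Corollary 4.2.** *Let $0\ne f\in\Delta$ and $m=w(f)$. Then $m\ge0$, with equality if and only if $f\in R[A]$. If $m\geq1$, the top and bottom components of $f$ are $r(u)E^m$ and $r(u^{-1})F^m$ for some $r\in R[u^{\pm1}]$.*

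Let $T_n$ be the polynomial such that $T_n(u+u^{-1})=u^n+u^{-n}$.

## 5 The automorphisms that preserve $R$

For $\varphi\in\mathrm{Aut}(\Delta)$, write $v=v_\varphi=w\circ\varphi$. This is a nonnegative degree function on $\Delta$. Call $\varphi$ *reduced* if it minimizes $v(A)+v(B)+v(C)$ over the coset $\varphi G$. Every coset has a reduced element.

**Lemma 5.1.** *Let $\varphi$ be reduced. Let $a,b,c$ be the values of $v$ at $A,B,C$, and put $\mu=\min\{a,b,c\}$. Suppose that $\delta\ge0$ and*
$$v(\alpha)\le a+\delta,\qquad v(\beta)\le b+\delta,\qquad v(\gamma)\le c+\delta,\qquad v(\Omega)\le2\mu+\delta.$$
*Then $\mu\le3\delta/2$.*

*Proof.* After composing with a power of $\rho$, we may assume that $c\geq M=\max\{a,b\}$. Put $C'=\sigma(C)=C+(AB-BA)/(q-q^{-1})$ and $c'=v(C')$. Since $\varphi$ is reduced, $c'\ge c$. By (1.1) and (1.2),
$$AB=\gamma-qC-q^{-1}C',\qquad C'C=q^2A^2+q^{-2}B^2-qA\alpha-q^{-1}B\beta-\Omega.$$
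The second equation gives $c+c'\le2M+\delta$. Hence $c\le M+\delta/2$ and $c'\le M+\delta$. The first equation now gives $M+\mu=a+b\le M+3\delta/2$. ∎

**Lemma 5.2.** *If $v(A)=0$, then $\varphi(A)=\pm A$.*

*Proof.* Put $A'=\varphi(A)\in R[A]$. As $\varphi(B)$ does not commute with $A'$, it has a nonzero component of some weight $j$ such that $A''=E^jA'E^{-j}$ differs from $A'$. Apply $\varphi$ to (T4), take the component of weight $j$, and cancel $A'-A''$. This gives
$$(A''-q^2A')(A''-q^{-2}A')=-(q^2-q^{-2})^2.$$
So $u'=(A''-q^{-2}A')/(q^2-q^{-2})$ is a unit of $R[u^{\pm1}]$, and $A'=u'+u'^{-1}$.

The units of $R[u^{\pm1}]$ are the nonzero scalar multiples of powers of $u$. Since $A'$ is fixed by $\theta$ and is not a scalar, $A'=\pm T_n(A)$ for some $n\ge1$. Then $A=\pm T_n(\varphi^{-1}(A))$. Applying $w$ shows that $\varphi^{-1}(A)\in R[A]$. Comparing degrees in $A$ gives $n=1$. ∎

**Lemma 5.3.** *Assume $\varphi(A)=A$ and $\varphi(R)\subseteq R[A]$. After replacing $\varphi$ by a suitable element of $\varphi G$ that fixes $A$, there are $\varepsilon\in\mathbb F^\times$ and $g_1,g_2\in R[A]$ such that*
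$$\varphi(B)=\varepsilon B+g_1,\qquad\varphi(C)=\varepsilon C+g_2.\tag{5.1}$$

*Proof.* Apply $\varphi$ to the equations for $\beta,\gamma$ in (1.1). Since $\varphi(\beta),\varphi(\gamma)$ have weight $0$, we get $v(B)=v(C)$. Call this number $d$. It is positive because $\Delta$ is not commutative.

Let $rE^d$ and $\lambda rE^d$ be the top components of $\varphi(B)$ and $\varphi(C)$. Put $A_d=E^dAE^{-d}$. In weight $d$ the same two equations give
$$(q^2-q^{-2})\lambda=q^{-1}A_d-qA,\qquad(qA_d-q^{-1}A)\lambda=-(q^2-q^{-2}).$$
So $\lambda$ lies in $\mathbb Fu+\mathbb Fu^{-1}$ and is a unit of $\mathbb F[u^{\pm1}]$. Thus $\lambda\in\mathbb F^\times u^{\pm1}$.

It follows that the top components of $\varphi(B^m)$ and $\varphi(B^{m-1}C)$ are independent over $R[A]$. By Proposition 4.1, $v=d\cdot w$ on $\Delta$. As $\varphi$ is surjective, $d=1$, and then $\lambda=-q^{-1}u^{-1}$.

Every $f\in\Delta$ with $w(f)=1$ now has top component in $rR[u^{\pm1}]E$. Taking $f=B$ shows that $r$ is a unit, so $r\in\mathbb F^\times u^n$ for some $n$.

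The automorphism $\kappa=\rho^2\sigma$ fixes $A$, preserves $R$, and sends $B$ to $C$. Replacing $\varphi$ by $\varphi\kappa$ multiplies $r$ by $-q^{-1}u^{-1}$. So for $\varphi\kappa^n$ the coefficient $r$ is a scalar $\varepsilon$. Now (5.1) follows from Corollary 4.2. ∎

**Lemma 5.4.** *Assume $\varphi(A)=A$, that (5.1) holds, and that $\varphi(\beta),\varphi(\gamma)\in R$. Then $\varphi\in\mathbb K$.*

*Proof.* By (1.1),
$$\varphi(\gamma)-\varepsilon\gamma=Ag_1+sg_2,\qquad\varphi(\beta)-\varepsilon\beta=Ag_2+sg_1.$$
So $(A^2-s^2)g_1$ and $(A^2-s^2)g_2$ lie in $R+RA$. This forces $g_1=g_2=0$. Then $\varphi(\alpha)=\varepsilon^2\alpha+(1-\varepsilon^2)sA$. This element is central, so $\varepsilon^2=1$. ∎

*Proof of Theorem 1.4.* The group $G$ preserves $R$. Conversely, suppose $\varphi(R)\subseteq R$. We may take $\varphi$ reduced. Lemma 5.1 with $\delta=0$ gives $\mu=0$. By Lemma 5.2, after composing with an element of $G$ we have $\varphi(A)=A$. Now apply Lemmas 5.3 and 5.4. ∎

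## 6 The center and a differential form

In this section $N<\infty$. Put
$$\mathsf u=u^N,\qquad\mathsf E=E^N,\qquad\mathsf F=F^N,\qquad L=\Bbbk(\mathsf u,\mathsf E).$$
The center of $\mathcal D$ is $\Bbbk(\mathsf u)[\mathsf E^{\pm1}]$, and $\mathsf E\mathsf F\in\Bbbk(\mathsf u)$. The ring of central fractions $D'=L\mathcal D$ is a finite-dimensional division algebra with center $L$. The function $w$ extends to $D'$.

Let $Z$ be the center of $\Delta$, let $K$ be its field of fractions, and put $D=K\Delta$. The algebra $Z$ was determined by Huang [7]. We derive what we need in the present coordinates.

**Lemma 6.1.** *Put $x=T_N(A)$, $y=T_N(B)$, $z=T_N(C)$.*

1. *$Z=\Delta\cap L$ and $Z\cap R[A]=R[x]$.*
2. *$R[x,y]$ is a polynomial subalgebra of $Z$ in six variables, and $Z$ is free over it with basis $1,z$.*
3. *$L=K(\mathsf u)$ is a separable quadratic extension of $K$, and $D'\cong D\otimes_KL$.*

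*Proof.* The division ring $L\Delta$ contains $u$, because $\mathsf u\in\mathbb F[A]u+\mathbb F[A]$ with a nonzero coefficient of $u$. It then contains $E$, by (4.2). So $L\Delta=D'$, and (1) follows.

The element $x=\mathsf u+\mathsf u^{-1}$ is central. Applying $\rho$, so are $y$ and $z$. By Corollary 4.2,
$$y=\mathsf E+y_0+\mathsf F,\qquad z=\pm(\mathsf u^{-1}\mathsf E+\mathsf u\mathsf F)+z_0,\qquad y_0,z_0\in\Bbbk(\mathsf u).\tag{6.1}$$
The top component of any element of $Z$ has the form $r(\mathsf u)\mathsf E^m$, with $r\in R[\mathsf u^{\pm1}]=R[x]\oplus R[x]\mathsf u^{-1}$. By induction on $m$, the elements $y^j,y^jz$ $(j\geq0)$ form an $R[x]$-basis of $Z$. This is (2).

By (6.1), $\mathsf E\in K(\mathsf u)$. We have $\mathsf u^2-x\mathsf u+1=0$, and $\theta$ fixes $K$ but moves $\mathsf u$. So $L/K$ is separable and quadratic. Finally, $D$ is a division algebra with center $K$. Hence $D\otimes_KL$ is simple, and it maps isomorphically onto $L\Delta=D'$. ∎

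Since $L/K$ is separable, we may regard the $6$-forms of $K$ over $\mathbb F$ as forms of $L$. Define
$$\omega=d\alpha\wedge d\beta\wedge d\gamma\wedge d\Omega\wedge\frac{d\mathsf u}{\mathsf u}\wedge\frac{d\mathsf E}{\mathsf E}.$$

**Lemma 6.2.** *The form $\omega$ is a form of $K$. For each $\varphi\in\mathrm{Aut}(\Delta)$ there is $c_\varphi\in K^\times$ such that $\varphi(\omega)=c_\varphi\omega$ and $w(c_\varphi)=0$.*

*Proof.* By Lemma 6.1, $Z$ is the coordinate ring of a hypersurface $\Gamma=0$ in the variables $\alpha,\beta,\gamma,\Omega,x,y,z$. The polynomial $\Gamma$ is monic and quadratic in $z$.

The involution of $L$ over $\Bbbk(\mathsf u)$ that swaps $\mathsf E$ and $\mathsf F$ fixes $R[x,y]$ and moves $z$. So it sends $z$ to the other root of $\Gamma$, and (6.1) gives
$$\partial\Gamma/\partial z=\pm(\mathsf u-\mathsf u^{-1})(\mathsf E-\mathsf F).$$
We have $dx=(\mathsf u-\mathsf u^{-1})\,d\mathsf u/\mathsf u$. Modulo the differentials of $\Bbbk(\mathsf u)$ we have $dy\equiv(\mathsf E-\mathsf F)\,d\mathsf E/\mathsf E$. Therefore
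$$\omega=\pm\frac{d\alpha\wedge d\beta\wedge d\gamma\wedge d\Omega\wedge dx\wedge dy}{\partial\Gamma/\partial z}.$$

Let $J$ be the ideal of $Z$ generated by the seven partial derivatives of $\Gamma$. It is a Fitting ideal of the module of differentials of $Z$, so $\varphi(J)=J$. By the last formula, $J\omega$ is the span of the forms $f_0\,df_1\wedge\dots\wedge df_6$ with all $f_i\in Z$. So $J\omega$ is also stable under $\varphi$.

Hence $c_\varphi J=J$. The function $w$ has a minimum on $J\setminus\{0\}$, so $w(c_\varphi)=0$. ∎

## 7 An inequality from the Cartier operator

In this section $\mathbb F$ is a finite field of characteristic $p$. Thus $N<\infty$ and $p\nmid N$.

Write $(t_1,\dots,t_6)=(\alpha,\beta,\gamma,\Omega,\mathsf u,\mathsf E)$, so that $L=\mathbb F(t_1,\dots,t_6)$. For $Q=p^e$, each $g\in L$ has a unique expansion
$$g=\sum_\nu g_\nu^{\,Q}\,t^\nu,\qquad g_\nu\in L,\quad\nu\in\{0,\dots,Q-1\}^6.\tag{7.1}$$

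We recall the Cartier operator $\mathcal C$ on forms of top degree [1, Section 1.3]. It is additive and satisfies $\mathcal C(f^p\eta)=f\,\mathcal C(\eta)$. It commutes with field automorphisms and with finite separable extensions. For $\eta=\bigwedge_i dt_i/t_i$ it is given by $\mathcal C^e(g\eta)=g_0\eta$.

Define $\mathrm{Tr}:L\to L$ by $\mathcal C(g\omega)=\mathrm{Tr}(g)\omega$. Then $\mathrm{Tr}(K)\subseteq K$. Putting $\pi=\alpha\beta\gamma\Omega$, we have
$$\mathrm{Tr}^e(g/\pi)=g_0/\pi.\tag{7.2}$$

If $g$ is a polynomial in the $t_i$, then $g_0^Q$ is a sum of some of its terms. After multiplying by a $Q$-th power, it follows that $w(g_0^Q)\le w(g)$ for every $g\in L$. Since $w(\pi)=0$,
$$w(\mathrm{Tr}\,g)\le w(g)/p\qquad(g\in L).\tag{7.3}$$

**Lemma 7.1.** *Let $\varphi\in\mathrm{Aut}(\Delta)$ and $v=v_\varphi$. Assume that $v(A)>0$ or $\varphi(A)=A$. Then $v$ extends to a degree function on $D'$ such that $v(u)=v(A)$ and*
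$$v(\mathrm{Tr}\,g)\le v(g)/p\qquad(g\in L).\tag{7.4}$$

*Proof.* Both $\varphi$ and $v$ extend to $D$. Since $\mathcal C$ commutes with $\varphi$, we have
$$c_\varphi\,\varphi(\mathrm{Tr}\,g)=\mathrm{Tr}(c_\varphi\,\varphi(g))\qquad(g\in K).$$
By Lemma 6.2 and (7.3), the inequality (7.4) holds on $K$.

Suppose $\varphi(A)=A$. Then $\varphi$ fixes $x$, so it extends to an automorphism of $D'=D\otimes_KL$ that fixes $\mathsf u$. It also fixes $u$, which is a rational expression in $A$ and $\mathsf u$. Take $v=w\circ\varphi$ on $D'$. The preceding argument then applies to all $g\in L$.

Suppose instead that $v(A)>0$. Let $\hat D$ be the completion of $D$ with respect to $v$, and let $\hat K$ be the closure of $K$ in it. We have $v(x)=Nv(A)>0$. By Hensel's lemma, $X^2-xX+1$ has a root of degree $v(x)$ in $\hat K$. Sending $\mathsf u$ to this root embeds $L$ in $\hat K$, and embeds the division ring $D\otimes_KL$ in $\hat D$. This extends $v$ to $D'$, with $v(u)=v(A)$.

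By (7.4) on $K$, the map $\mathrm{Tr}|_K$ extends continuously to $\hat K$. The extension satisfies the same inequality, and it is $p^{-1}$-linear. Separability gives $L=K+K\mathsf u^p$, so this extension agrees with $\mathrm{Tr}$ on $L$. ∎

**Proposition 7.2.** *Assume $N\ge9$, and let $\varphi,v$ be as in Lemma 7.1. Put*
$$a=v(A),\qquad H=v(\alpha\beta\gamma\Omega),\qquad\delta=4H/N.$$
*Then*
$$v(\alpha)\le a+\delta,\qquad v(\Omega)\le2a+\delta,\qquad v(\beta\gamma)\le3a+\delta.$$
*In particular $H\le6a+3\delta$.*

*Proof.* We may assume that $v$ does not vanish identically on $R[x]\setminus\{0\}$. It does vanish on the nonzero elements of $\varphi^{-1}(R[x])$. Both algebras have transcendence degree $5$, and a degree function that is trivial on a field is trivial on its algebraic extensions. So $\varphi^{-1}(R[x])\not\subseteq R[x]$.

Hence there is $f\in Z$ with $v(f)=0$ and $w(f)=Nm>0$. Its top and bottom components are $r(\mathsf u)\mathsf E^m$ and $r(\mathsf u^{-1})\mathsf F^m$, with $r\in R[\mathsf u^{\pm1}]$.

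*Step 1.* By (7.2) and (7.4), every $g\in L$ satisfies $v(g_0)-H\le(v(g)-H)/Q$. Apply this to $gt^{-\nu}$, whose expansion (7.1) has zeroth coefficient $g_\nu$. We obtain
$$v(g_\nu^{\,Q}t^\nu)\le v(g)+(Q-1)H\qquad\text{for all }\nu.\tag{7.5}$$

*Step 2.* Take $g=f^n$, where $n=\lfloor(Q-1)/(2m)\rfloor$. This is a Laurent polynomial in $\mathsf E$ over $\Bbbk(\mathsf u)$. Its exponents lie between $-nm$ and $nm$, so they are distinct modulo $Q$. Therefore each of its weight components is a sum of some of the terms in (7.1).

Apply (7.5) to the top and bottom components. Divide by $n$, and let $Q\to\infty$. This gives
$$v\bigl(r(\mathsf u)\mathsf E^m\bigr)\le2mH,\qquad v\bigl(r(\mathsf u^{-1})\mathsf F^m\bigr)\le2mH.$$
The product $r(\mathsf u)r(\mathsf u^{-1})$ is a nonzero element of $R[x]\subseteq\Delta$, so $v$ is nonnegative on it. Adding the two inequalities gives $v(\mathsf E\mathsf F)\le4H$.

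Since $v(\mathsf E\mathsf F)=Nv(EF)=Nv(P)$, we get $v(P)\le\delta$. As $v(u)=a\ge0$, it follows that $v(\Psi)\le4a+\delta$.

*Step 3.* Write $\Psi=\sum_{i=-4}^4\Psi_iu^i$ with $\Psi_i\in R$. Since $N\ge9$,
$$N\Psi_iu^i=\sum_{j=0}^{N-1}q^{-2ij}E^j\Psi E^{-j}.$$
Conjugation preserves $v$, so $v(\Psi_i)\le(4-i)a+\delta$. The asserted inequalities now follow from (4.1). ∎

## 8 The group $\mathrm{Aut}(\Delta)$

**Proposition 8.1.** *Theorem 1.3 holds when $\mathbb F$ is finite.*

*Proof.* Let $\varphi$ be reduced, and define $\mu$ as in Lemma 5.1. Suppose $\mu>0$. Then Proposition 7.2 applies to each of $\varphi,\varphi\rho,\varphi\rho^2$, with the same $H$ and $\delta$. It supplies the hypotheses of Lemma 5.1, so $\mu\le3\delta/2$. It also gives
$$H\le6\mu+3\delta\le12\delta=48H/N.$$
Since $N\geq49$, we get $H=0$. Hence $\delta=0$ and $\mu=0$, a contradiction.

So $\mu=0$. By Lemma 5.2, after composing with an element of $G$ we have $\varphi(A)=A$. Proposition 7.2 now gives $H\le12H/N$, so $H=0$. Thus
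$$\varphi(R)\subseteq Z\cap R[A]=R[x].$$
By Lemma 5.3 we may assume (5.1).

Extend $\varphi$ to $D'$ so that it fixes $u$, as in Lemma 7.1. By (4.2), each of $E,F$ is an $\mathbb F(u)$-linear combination of $B-B_0$ and $C-C_0$. So (5.1) gives
$$\varphi(E)\in\varepsilon E+\Bbbk(u),\qquad\varphi(F)\in\varepsilon F+\Bbbk(u).$$
The relations $Eu=q^2uE$ and $Fu=q^{-2}uF$ force $\varphi(E)=\varepsilon E$ and $\varphi(F)=\varepsilon F$. Hence $\varphi(P)=\varepsilon^2P$ and $\varphi(\Psi)=\varepsilon^2\Psi$.

The powers $u^{-4},\dots,u^4$ are linearly independent over $R[x]$. Comparing the coefficients (4.1), we find that $\varepsilon^2=1$ and that $\varphi$ fixes $\alpha$, $\Omega$, $\beta\gamma$ and $\beta^2+\gamma^2$. So $\varphi(\beta),\varphi(\gamma)$ are algebraic over $R$. They lie in the polynomial ring $R[x]$, and therefore in $R$. By Lemma 5.4, $\varphi\in\mathbb K$. ∎

*Proof of Theorem 1.3.* Let $\mathbb F$ be arbitrary and $\varphi\in\mathrm{Aut}(\Delta)$. Let $\mathcal O\subseteq\mathbb F$ be the subring generated by the following finitely many elements:

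- $q^{\pm1}$, and $(q^{2n}-1)^{-1}$ for $1\le n\le48$;
- the coefficients of $\varphi^{\pm1}(A),\varphi^{\pm1}(B),\varphi^{\pm1}(C)$ in the first basis of (T1);
- the coefficients of $\varphi(\alpha),\varphi(\beta),\varphi(\gamma),\varphi(\Omega)$ in the second basis of (T1).

By (1.1), the $\mathcal O$-span of the first basis is a subring of $\Delta$, and $\varphi$ restricts to an automorphism of it.

Let $\mathfrak m$ be a maximal ideal of $\mathcal O$. The field $\mathcal O/\mathfrak m$ is finite, and the image of $q^2$ in it has order at least $49$. Reduction modulo $\mathfrak m$ gives an automorphism of the universal Askey–Wilson algebra over this field. By Proposition 8.1, that automorphism preserves the subalgebra generated by $\alpha,\beta,\gamma,\Omega$.

Now expand $\varphi(\alpha),\varphi(\beta),\varphi(\gamma),\varphi(\Omega)$ in the second basis. The coefficient of each basis element outside $R$ lies in every $\mathfrak m$. In a finitely generated domain the maximal ideals have zero intersection. So $\varphi(R)\subseteq R$, and $\varphi\in G$ by Theorem 1.4. ∎

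## 9 Directions for further research

**Problem 9.1.** Decide whether $\mathrm{Aut}(\Delta)=G$ for $4\le N\le48$. We expect that it is, but we have no proof. By Theorems 1.2 and 1.4, it suffices to show that an automorphism acting trivially on $\Delta/I$ preserves $R$. We have no reason to think that the constant in Proposition 7.2 is optimal.

**Problem 9.2.** For $q^6=1$, decide whether $G$ and $\tau$ generate $\mathrm{Aut}(\Delta)$, and find a presentation of the group that they generate.
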